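\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\diag}{\mathrm{diag}}
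\newcommand{\mt}{\mathsf{t}}
\newcommand{\chr}{\mathsf{c}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Refined Bobtcheva--Messia Invariants and Semisimplification]{Refined Bobtcheva--Messia Invariants Are Semisimple up to a Homological Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the refined Bobtcheva--Messia invariant $J_H(W,\omega)$ of Beliakova and De Renzi for every unimodular ribbon Hopf $G$-coalgebra $H$, over every field, and with no factorizability assumption. In characteristic zero, it is the product of an explicit semisimple invariant of $(W,\omega)$ and a factor determined by the Betti numbers and the signature of $W$ and by the order of $H_1(\partial W)$. The same holds for unimodular $G$-graded ribbon categories. In characteristic $\ell>0$ this formula fails. We replace it with a decomposition formula whose terms are indexed by $H^1(\partial W;\Gamma)$, for a finite abelian $\ell$-group $\Gamma$. For restricted quantum $\fsl_2$, we identify each term in the spin and cohomological decompositions of Beliakova and De Renzi with a multiple of a refined Witten--Reshetikhin--Turaev invariant.
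\end{abstract}

\maketitle

\section{Introduction}

A $4$-dimensional $2$-handlebody $W$ is built from a $4$-ball using handles of index $1$ and $2$, and is described by a Kirby diagram with a dotted component for each $1$-handle. Bobtcheva and Messia \cite{BM02} showed that every unimodular ribbon Hopf algebra defines an invariant of such handlebodies under $2$-deformations, that is, under handle moves involving no handle of index greater than $2$. Beliakova and De Renzi extended this construction to unimodular ribbon categories \cite{BD21}. They then refined it \cite[Theorem~3.1]{BD22}: for an abelian group $G$, a unimodular ribbon Hopf $G$-coalgebra $H$ defines an invariant $J_H(W,\omega)$, where $\omega \in H^2(W,\partial W;G)$.

For quantum $\fsl_2$ at roots of unity of order divisible by $4$, they decomposed this invariant as a sum of non-semisimple invariants of $\partial W$, equipped with spin structures or cohomology classes \cite[Theorem~8.1]{BD22}. Their argument uses factorizability to remove $1$-handles, followed by computations in the quantum group. Faes and Manko \cite{FM25} studied families of Hopf algebras that are far from factorizable, and found that some of the resulting invariants only see the spine of $W$.

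In this paper we evaluate $J_H(W,\omega)$ for all $H$. Let $b_\pm(W)$ be the numbers of positive and negative eigenvalues of the intersection form, and set
\[
 d(W) := (-1)^{b_-(W)} \lvert H_1(\partial W) \rvert ,
\]
where the order of an infinite group is taken to be $0$. Suppose first that the characteristic is zero and that $H_0$ is not semisimple. We show in Theorem~\ref{T:zero} that there are a scalar $\kappa$ and an integer $m \geqslant 1$, depending only on $H_0$ and its integral, such that
\[
 J_H(W,\omega) = \kappa^{b_2(W)} \, d(W)^m \, J_\calD(W,\omega).
\]
Here $J_\calD$ is an invariant of Reshetikhin--Turaev type, associated with the semisimplification $\calD$ of the category of $H$-modules. Although $\calD$ is often intractable, $J_\calD$ has a simple description. Let $e_0 \in H_0$ be the idempotent of the principal block. In each block $b$ of $H_\alpha$ that contains a simple module of non-zero quantum dimension, choose one such module $X_b$. Then $J_\calD(W,\omega)$ is obtained by coloring each undotted component of degree $\alpha$ with
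\[
 \Omega_\alpha = \sum_b \frac{\dim X_b}{\tr_{X_b^* \otimes X_b}(e_0)} \, X_b ,
\]
and by letting $e_0$ act on the strands that pass through each dotted component. Traces and dimensions in this formula are quantum ones.

In particular, $J_H(W,\omega)$ vanishes unless $\partial W$ is a rational homology sphere, and its dependence on $\omega$ is entirely semisimple. No condition is imposed on transparent objects or on the values of the integral on the ribbon element, so the theorem covers invariants that do not come from $3$-manifold invariants. It also holds for unimodular $G$-graded ribbon categories without a fiber functor.

In characteristic $\ell>0$ the formula is false, already for the group algebra of $\Z/\ell\Z$. The correct statement, Theorem~\ref{T:positive}, resembles the decompositions of \cite{BD22}. There are a finite abelian $\ell$-group $\Gamma$, an element $z \in \Gamma$ with $2z=0$, and a semisimple $(G \times \Gamma)$-graded ribbon category $\calD$ such that
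\[
 J_H(W,\omega) = h(W) \sum_{\varphi \in H^1(\partial W;\Gamma)} J_\calD\big(W,(\omega,\delta^*\varphi + z\, w_2(W,s))\big)
\]
for any spin structure $s$ on $\partial W$. The factor $h(W)$ is again homological, and we determine its possible forms.

The closest earlier results concern closed $3$-manifolds. Hennings invariants vanish when the first Betti number is positive, by work of Ohtsuki \cite{O95} and Kerler \cite{K98}. Chen, Kuppum, and Srinivasan \cite{CKS07} proved that the Hennings invariant of small quantum $\fsl_2$ at odd roots of unity is $\lvert H_1 \rvert$ times the Witten--Reshetikhin--Turaev (WRT) invariant. Chen, Yu, and Zhang \cite{CYZ10} did the same for restricted quantum $\fsl_2$, and integral homology spheres in higher rank are treated in \cite{CDGS17}. Corollary~\ref{C:sl2} refines the result of \cite{CYZ10} to spin structures and cohomology classes, and thereby computes every summand in \cite[Theorem~8.1]{BD22}.

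Our proofs rest on Proposition~\ref{P:splitting}. It says that, modulo negligible morphisms, the transmutation of $H$ is the tensor product of a semisimple part and a local Hopf algebra that is commutative and cocommutative. For quantum $\fsl_2$, a splitting of this kind is anticipated in \cite{BM02}, where a trace element is proposed whose invariant is the ratio of the Hennings and WRT invariants. We rely on the fiber functor theorems of Deligne \cite{D02} and of Coulembier, Etingof, and Ostrik \cite{CEO21}.

Two limitations should be noted. In positive characteristic we treat all Hopf $G$-coalgebras, but not all ribbon categories, because we do not know whether property~(P) of Section~\ref{S:splitting} always holds there. Moreover, we only study scalar invariants. The functors of \cite{BD21} contain negligible morphisms, which our method discards.

\section{Graded ends and refined invariants}\label{S:ends}

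In this section, we express the refined invariant in categorical terms. The field $\Bbbk$ is algebraically closed, which is harmless since $J_H$ is unchanged by field extensions. Hopf $G$-coalgebras are as in \cite[Section~2]{BD22}, with finite-dimensional components and with $\lambda_0(\Lambda_0)=1$.

A \textit{$G$-graded ribbon category} is a linear abelian ribbon category $\calC = \bigoplus_{\alpha \in G} \calC_\alpha$ with $\End(\one)=\Bbbk$ and $\calC_\alpha \otimes \calC_\beta \subset \calC_{\alpha+\beta}$. We write $c$ for its braiding, and we call a morphism $\one \to A$ an \textit{element} of $A$. Suppose that each $\calC_\alpha$ is a finite category. Then we have ends
\[
 \calE_\alpha = \int_{X \in \calC_\alpha} X \otimes X^* \in \calC_0,
\]
with structure morphisms $j_X : \calE_\alpha \to X \otimes X^*$. These give natural actions $a_X : \calE_\alpha \otimes X \to X$ and quantum traces $\tr_X : \calE_\alpha \to \one$. Elements of $\calE_\alpha$ are natural endomorphisms of the identity of $\calC_\alpha$, and are central. If $\calC_\alpha$ is the category of $H_\alpha$-modules, then $\calE_\alpha$ is $H_\alpha$ with the adjoint action of $H_0$.

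We use Habiro's braided category of bottom tangles in handlebodies. A morphism $T : r \to n$ consists of $n$ framed oriented arcs, each with adjacent endpoints, in a handlebody of genus $r$. As a braided monoidal category, it is generated by the structure morphisms $\mu,\eta,\Delta,\varepsilon,S^{\pm 1}$ of a Hopf algebra and by the two unknotted arcs of framing $\pm 1$, see \cite[Section~14.4]{H05} and \cite{HM17}.

Label the arcs of $T$ by $\alpha_1,\ldots,\alpha_n \in G$, and color them by objects $X_i \in \calC_{\alpha_i}$. The strands in the $k$th handle then carry an object $Y_k \in \calC_{\beta_k}$. Let $\mathrm{RT}(T)$ be the Reshetikhin--Turaev evaluation of $T$ with the handles cut open. By the universal property of ends, there is a unique $F_T : \bigotimes_k \calE_{\beta_k} \to \bigotimes_i \calE_{\alpha_i}$ such that
\begin{equation}\label{E:F}
 (j_{X_1} \otimes \ldots \otimes j_{X_n}) \, F_T = \mathrm{RT}(T) \, (j_{Y_1} \otimes \ldots \otimes j_{Y_r})
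\end{equation}
for all colors. Since tangles are composed by cabling, $T \mapsto F_T$ is a braided monoidal functor. It makes $\calE = \{\calE_\alpha\}$ into a Hopf $G$-coalgebra in $\calC$, which for $H$-modules is the transmutation of $H$. Every $F_T$ is a word in braidings, structure morphisms of $\calE$, and the elements $\theta^{\pm 1}$ that act as the twist and its inverse. We omit degrees when they are clear.

We call $\calC$ \textit{unimodular} if all $\calC_\alpha$ are finite, $\calC_0$ is unimodular, and we are given $\lambda_\alpha : \calE_\alpha \to \one$ and $\Lambda : \one \to \calE_0$ with
\begin{equation}\label{E:integrals}
 (\id \otimes \lambda_\beta)\Delta_{\alpha,\beta} = \eta \lambda_{\alpha+\beta}, \quad \mu(\id \otimes \Lambda) = \Lambda\varepsilon, \quad S\Lambda = \Lambda, \quad \lambda_0\Lambda = 1.
\end{equation}
This includes modules over unimodular ribbon Hopf $G$-coalgebras \cite[Theorem~4.2]{V00} and, for $G=0$, all unimodular ribbon categories \cite{BD21}. If $\calC_0$ is not semisimple, then $\varepsilon\Lambda=0$ by Maschke's theorem \cite{S15}.

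Consider a $G$-Kirby diagram of $(W,\omega)$, with $r$ dotted components and with $n$ undotted ones labeled by $\alpha_1,\ldots,\alpha_n$. The undotted link is the closure of a bottom tangle $T$ in the complement of the dotted unlink, and all $\beta_k$ vanish. The bead algorithm of \cite[Section~3]{BD22} computes
\begin{equation}\label{E:J}
 J_\calC(W,\omega) = (\lambda_{\alpha_1} \otimes \ldots \otimes \lambda_{\alpha_n}) \, F_T \, \Lambda^{\otimes r}.
\end{equation}
For general $\calC$ we take this as the definition. Its independence of the diagram will not be used.

Let us collect some identities. We have $a_\one = \varepsilon$ and
\begin{equation}\label{E:action}
 a_{X \otimes Y} = (a_X \otimes a_Y)(\id \otimes c_{\calE,X} \otimes \id)(\Delta \otimes \id \otimes \id).
\end{equation}
Hence $\tr_{X \otimes Y} = (\tr_X \otimes \tr_Y)\Delta$. The element $w_{\alpha,\beta} = (\Delta_{\alpha,\beta}\theta) \cdot (\theta^{-1} \otimes \theta^{-1})$ acts on $X \otimes Y$ as the double braiding, so
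\begin{equation}\label{E:copairing}
 (\Delta \otimes \id)w = w_{13}w_{23}, \quad (\id \otimes \Delta)w = w_{12}w_{13}, \quad (\varepsilon \otimes \id)w = \eta = (\id \otimes \varepsilon)w.
\end{equation}
For $Y \in \calC_0$, set $\nu_Y = (a_Y \otimes \id)(\id \otimes c_{\calE,Y})(w_{0,\alpha} \otimes \id) : Y \to Y \otimes \calE_\alpha$. This is natural in $Y$, it equals $\id \otimes \eta$ when $a_Y = \varepsilon \otimes \id$, and
\begin{equation}\label{E:monodromy}
 c_{X,Y}c_{Y,X} = (\id \otimes a_X)(\nu_Y \otimes \id).
\end{equation}
Finally, expanding by \eqref{E:action} the naturality of the action with respect to the morphisms $a_X$ and $c_{X,Y}$ gives, respectively,
\begin{align}
 \mu &= \mu(a_\calE \otimes \id)(\id \otimes c_{\calE,\calE})(\Delta \otimes \id), \label{E:commutative} \\
 \Delta_{\beta,\alpha} &= (\id \otimes \mu)(c_{\calE_\alpha,\calE_\beta} \otimes \id)(\id \otimes \nu_{\calE_\beta})\Delta_{\alpha,\beta}. \label{E:cocommutative}
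\end{align}
Equation~\eqref{E:commutative} is equivalent to $a_\calE = \mu(\mu \otimes S)(\id \otimes c)(\Delta \otimes \id)$.

\section{Splitting of the end}\label{S:splitting}

In this section, we determine the structure of $\calE$ modulo negligible morphisms, for a unimodular $\calC$ with the following property.
\begin{itemize}
 \item[(P)] If $f$ is an idempotent element of $\calE_\alpha$, and $tf \neq 0$ for some $t : \calE_\alpha \to \one$, then $f$ acts as the identity on a simple object of non-zero dimension.
\end{itemize}

\begin{lemma}\label{L:P}
 In characteristic zero, property \textup{(P)} always holds.
\end{lemma}

\begin{proof}
 We treat $H$-modules here, and general categories in Appendix~\ref{A:blocks}. The pivotal element $g_0$ is group-like, so it has finite order $N$. Since $g_\alpha^N \otimes g_{-\alpha}^N = \Delta(g_0^N) = 1 \otimes 1$, each $g_\alpha^N$ is a non-zero scalar. Hence $g_\alpha f = \sum_\zeta \zeta \, i_\zeta$ for some scalars $\zeta$ and idempotents $i_\zeta \in H_\alpha$.

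 Invariance of $t$ under the adjoint action means that $t' = t(g_\alpha^{-1}\,\cdot\,)$ is a trace on $H_\alpha$. Its value on an idempotent $i$ is an additive function of the projective module $H_\alpha i$. It therefore equals $\sum_L r_L \dim_\Bbbk(iL)$ for some scalars $r_L$, where $L$ runs over the simple modules. Then $0 \neq t(f) = t'(g_\alpha f) = \sum_L r_L \tr_L(f)$.
\end{proof}

Let $\calD$ be the quotient of $\calC$ by negligible morphisms. It is a semisimple $G$-graded ribbon category, whose simple objects are the indecomposable objects of $\calC$ of non-zero dimension \cite{EO18}. We keep the same names for objects and morphisms in $\calD$. Since $\calC \to \calD$ is full, $a_X$ is still natural, and \eqref{E:J} can be computed in $\calD$. From now on, subobjects and kernels are taken in $\calD$.

Let $\calT \subset \calD_0$ consist of the objects $X$ with $a_X = \varepsilon \otimes \id$. It is a tensor subcategory. Its objects have trivial twist, and they are transparent by \eqref{E:monodromy}. It has moderate growth, meaning that lengths of tensor powers grow at most exponentially, because this holds in $\calC_0$.

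We call an algebra \textit{local} if it has a nilpotent ideal with quotient $\one$, and we write $A^+$ for the kernel of a counit. We use two known results.
\begin{itemize}
 \item[(A)] In a Hopf algebra in a braided tensor category, the largest subobject on which left multiplication is given by the counit is invertible \cite{T99}.
 \item[(B)] A semisimple symmetric tensor category of moderate growth has a \textit{fiber functor}, that is, an exact faithful symmetric monoidal functor to $\calV$. Here $\calV$ is the category of super vector spaces in characteristic zero \cite{D02}, and the Verlinde category $\Ver_\ell$ in characteristic $\ell$ \cite{CEO21}.
\end{itemize}
High symmetric powers of non-trivial simple objects of $\calV$ vanish \cite{EOV15}. Hence every commutative algebra in $\calV$ is a finite product of local algebras.

Let $N_\alpha \subset \calE_\alpha$ be the largest subobject acting as zero on all of $\calD_\alpha$, and let $\rho : \calE_\alpha \to B_\alpha := \calE_\alpha/N_\alpha$ be the projection. Then $B_\alpha$ embeds in $X \otimes X^*$ for some $X$. By \eqref{E:F}, every $F_T$ descends to a morphism $F_T^B$, so $B$ is a quotient Hopf $G$-coalgebra. Idempotent elements lift from $\calD$ to $\calC$, so (P) implies that
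\begin{equation}\label{E:no_idempotents}
 N_\alpha \text{ contains no non-zero idempotent element.}
\end{equation}
Let $e_0$ be the primitive idempotent of $\Hom_\calC(\one,\calE_0)$ with $\varepsilon e_0=1$, and set $e := \rho e_0$.

\begin{lemma}\label{L:Maschke}
 Every Hopf subalgebra $B' \subset B_0$ has an element $e'$ with $\mu(\id \otimes e') = e'\varepsilon$ and $\varepsilon e'=1$. For $B'=B_0$ this element is $e$, and it acts on $X \in \calD_0$ as the projector onto the largest summand $X^\calT$ that belongs to $\calT$.
\end{lemma}

\begin{proof}
 Let $I \subset B'$ be the subobject given by (A). It acts non-trivially on some simple $X$, so $I \otimes X \to X$ is onto. Therefore $B'$ acts on $X$ through $\varepsilon$, and $\varepsilon$ cannot vanish on $I$. This gives $e'$. For $B'=B_0$, the same argument shows that $e'$ kills all simple objects outside $\calT$, while it fixes those in $\calT$. It is a primitive idempotent with counit $1$, and so is $e$, because $\Hom_\calC(\one,\calE_0) \to \Hom_\calD(\one,B_0)$ is onto. Hence $e'=e$.
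\end{proof}

Let $\iota : K \to \calE_0$ be the equalizer of the algebra morphisms $(\id \otimes \rho)\Delta$ and $\id \otimes \eta$ from $\calE_0$ to $\calE_0 \otimes B_0$.

\begin{lemma}\label{L:kernel}
 The subalgebra $K$ is central, belongs to $\calT$, and is local. Moreover, $N_0 = K^+\calE_0$.
\end{lemma}

\begin{proof}
 Compose \eqref{E:cocommutative} with $\iota$. Applying $\rho \otimes \id$ and using the naturality of $\nu$, we get $(\rho \otimes \id)\Delta\iota = \eta \otimes \iota$. Applying $\id \otimes \rho$ instead, and using this identity, we get $(\id \otimes \rho)\nu\iota = \iota \otimes \eta$. By \eqref{E:monodromy}, $K$ is transparent in $\calD_0$. Since $a_\calE$ factors through $\rho$, Equation~\eqref{E:commutative} gives $\mu(\iota \otimes \id) = \mu c(\iota \otimes \id)$. By transparency we also have $\mu(\id \otimes \iota) = \mu c(\id \otimes \iota)$. So $K$ is central, and the formula for $a_\calE$ shows that $K \in \calT$.

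 By (B), for large $n$ the algebra $K$ is the direct sum of $(K^+)^n$ and its annihilator, since this can be checked in $\calV$. Thus $(K^+)^n$ is generated by an idempotent element. As $K^+ \subset N_0$, Equation~\eqref{E:no_idempotents} gives $(K^+)^n=0$.

 It remains to show $N_0 \subset K^+\calE_0$. Right $B_0$-comodules in $\calD_0$ form a tensor category. The comodule $B_0$ is injective because $\calD_0$ is semisimple, hence projective \cite[Proposition~6.1.3]{EGNO15}. So $\rho$ has a colinear section $s$. Write $*$ for convolution, and $i_1,i_2$ for the inclusions of the factors of $\calE_0 \otimes B_0$. The algebra morphism $(\id \otimes \rho)\Delta = i_1 * i_2\rho$ sends $s\rho$ to $i_1 s\rho * i_2\rho$, and it sends $S$ to $i_2\rho S * i_1 S$. It therefore sends $\psi := s\rho * S$ to $i_1\psi$, so $\psi$ takes values in $K$. Since $\varepsilon\psi=\varepsilon$, the morphism $s\rho - \id = (\psi-\eta\varepsilon) * \id$ takes values in $K^+\calE_0$. Now restrict it to $N_0$.
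\end{proof}

Let $Z := e_0\calE_0$, with projection $\pi : \calE_0 \to Z$. Set $\Lambda_Z := \pi\Lambda$, and let $\lambda_Z$ be the restriction of $\lambda_0$ to $Z$.

\begin{proposition}\label{P:splitting}
 Assume \textup{(P)}.
 \begin{enumerate}
  \item $Z$ is a local, commutative, and cocommutative Hopf algebra in $\calT$, and $\pi$ is a Hopf algebra morphism.
  \item The morphisms $\Phi_\alpha := (\pi \otimes \rho)\Delta_{0,\alpha} : \calE_\alpha \to Z \otimes B_\alpha$ form an isomorphism of Hopf $G$-coalgebras.
  \item The pair $\lambda_Z,\Lambda_Z$ satisfies \eqref{E:integrals}. We have $\Phi_0\Lambda = \Lambda_Z \otimes e$ and $\lambda_\alpha = (\lambda_Z \otimes \tau_\alpha)\Phi_\alpha$, for morphisms $\tau_\alpha : B_\alpha \to \one$ such that
  \begin{equation}\label{E:tau}
   (\id \otimes \tau_\beta)\Delta_{\alpha,\beta} = \eta\tau_{\alpha+\beta}, \qquad \tau_0 e = 1.
  \end{equation}
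 \end{enumerate}
\end{proposition}

\begin{proof}
 By the two lemmas, $Z/\pi(K^+)Z = eB_0 \cong \one$. Thus $Z = \pi(K) + \pi(K^+)Z$. Iterating, and using that $K^+$ is nilpotent, we get $Z = \pi(K)$. So $Z$ is a local commutative algebra in $\calT$. The elements $(\pi \otimes \pi)\Delta e_0$ and $\pi S e_0$ are idempotents of counit $1$ in local algebras, so they are the unit elements. Hence $\ker\pi = (1-e_0)\calE_0$ is a Hopf ideal. Since $\nu_Z = \id \otimes \eta$, Equation~\eqref{E:cocommutative} gives
 \[
  (\pi \otimes \id)\Delta_{0,\alpha} = c\,(\id \otimes \pi)\Delta_{\alpha,0}.
 \]
 Therefore $Z$ is cocommutative, and the algebra morphisms $\Phi_\alpha$ preserve coproducts.

 Next we show that $\Phi_\alpha$ is onto. We may assume that $B_\alpha \cong B_{-\alpha}$ is non-zero. The image of $\Phi_\alpha \otimes \rho$ is a subalgebra of $Z \otimes B_\alpha \otimes B_{-\alpha}$. It contains $Z$, because $(\Phi_\alpha \otimes \rho)\Delta_{\alpha,-\alpha}\iota = \pi\iota \otimes \eta \otimes \eta$. It also surjects onto the quotient by the nilpotent ideal generated by $Z^+$. So it is the whole algebra, and $\Phi_\alpha$ is onto.

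 Modules over the $\calE_\alpha$ in $\calD_0$ form a $G$-graded tensor category. The $\calE_0$-module $Z$ is projective, hence so is the $\calE_\alpha$-module $Z \otimes B_\alpha$. The surjective module morphism $\Phi_\alpha$ therefore splits, and its kernel is generated by an idempotent element. This kernel lies in $N_\alpha$, so it vanishes by \eqref{E:no_idempotents}. This proves (1) and (2).

 The central idempotents $\Phi_0 e_0$ and $\eta \otimes e$ agree modulo a nilpotent ideal, so they are equal. Hence $\Phi_0$ restricts to $\id \otimes e$ on the summand $Z$, which contains $\Lambda$. This gives $\Phi_0\Lambda = \Lambda_Z \otimes e$ and $\lambda_Z\Lambda_Z=1$. Applying $\pi$ to the first identity in \eqref{E:integrals} shows that $\lambda_\alpha\Phi_\alpha^{-1}$ is an integral in the variable $Z$. In particular, $\lambda_Z$ is an integral. By (A) applied to $Z^*$, we get $\lambda_\alpha\Phi_\alpha^{-1} = \lambda_Z \otimes \tau_\alpha$, with $\tau_0e=1$. Inserting $\Lambda_Z$ into the first identity in \eqref{E:integrals} then gives \eqref{E:tau}.
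\end{proof}

\section{Semisimple invariant}\label{S:semisimple}

In this section, we identify the contribution of $B$, namely
\[
 J_\calD(W,\omega) := (\tau_{\alpha_1} \otimes \ldots \otimes \tau_{\alpha_n}) \, F_T^B \, e^{\otimes r}.
\]
We only use that $B$ acts faithfully and naturally on the semisimple category $\calD$, together with \eqref{E:F} and \eqref{E:tau}.

Elements of $B_\alpha$ act on simple objects by scalars, and are determined by these scalars. So $\Hom(\one,B_\alpha)$ is the algebra of functions on a finite set, which partitions the simple objects of $\calD_\alpha$ into \textit{blocks}. Choose a simple object $X_b$ in each block $b$.

\begin{proposition}\label{P:Kirby}
 We have $\dim(X_b^* \otimes X_b)^\calT \neq 0$, and $\tau_\alpha$ is the quantum trace of
 \[
  \Omega_\alpha := \sum_b \frac{\dim X_b}{\dim (X_b^* \otimes X_b)^\calT} \, X_b.
 \]
 Hence $J_\calD(W,\omega)$ is the Reshetikhin--Turaev evaluation of the Kirby diagram in which undotted components are colored by the $\Omega_{\alpha_i}$ and dotted ones are replaced by the projector onto $\calT$. It is invariant under $G$-Kirby moves.
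\end{proposition}

\begin{proof}
 By semisimplicity, $\Hom(B_\alpha,\one)$ is dual to $\Hom(\one,B_\alpha)$. Since $\dim X_b \neq 0$, we can write $\tau_\alpha = \sum_b k_b \tr_{X_b}$. Applying $\tr_{X_b^*} \otimes \tau_\alpha$ to $\Delta_{-\alpha,\alpha}e$ and using \eqref{E:tau}, we get
 \[
  \dim X_b = \sum_{b'} k_{b'} \dim (X_b^* \otimes X_{b'})^\calT.
 \]
 If $0 \neq Y \in \calT$ is a summand of $X_b^* \otimes X_{b'}$, then $X_{b'}$ is a summand of $X_b \otimes Y$, so $b'=b$ by \eqref{E:action}. This determines $k_b$, and the description of $J_\calD$ follows from \eqref{E:F}.

 Invariance is checked as in \cite[Theorem~3.1]{BD22}. Isotopies use that the projector onto $\calT$ is natural and self-dual. Handle slides use the first identity in \eqref{E:tau}, and cancellations use $\tau_0\mu(\id \otimes e)=\varepsilon$. Orientation reversals use that the $X_b^*$ represent the blocks of $\calD_{-\alpha}$.
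\end{proof}

\begin{remark}
 For the semisimplification of $\calC$, the blocks of $\calD_\alpha$ are the blocks of $\calC_\alpha$ that contain an object of non-zero dimension. Dimension is additive on exact sequences, so $X_b$ can be taken simple in $\calC$. This gives the recipe in the Introduction. When $\calT$ is trivial and $G=0$, the invariant $J_\calD$ is of the type introduced by Broda \cite{B93}.
\end{remark}

\section{Homological factor}\label{S:Gauss}

In this section, we compute the contribution of $Z$. It is a scalar, so we may apply a fiber functor and regard $Z$ as a Hopf algebra in $\calV$. We write $\theta,w,\lambda,\Lambda$ for $\pi\theta,(\pi \otimes \pi)w,\lambda_Z,\Lambda_Z$.

Since $Z$ is commutative and cocommutative, every integer $n \times r$ matrix $A$ defines a Hopf algebra morphism $[A] : Z^{\otimes r} \to Z^{\otimes n}$. Sums of matrices correspond to convolutions, and products to compositions. For a symmetric integer $n \times n$ matrix $Q$, define an element of $Z^{\otimes n}$ by
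\[
 \theta^Q := \prod_i \theta_i^{Q_{ii}} \prod_{i<j} w_{ij}^{Q_{ij}}.
\]
For a column vector $a$, both $[a]\theta$ and $\theta^{aa^T}$ are even functions of $a$ with biadditive polarization, by \eqref{E:copairing} and $S\theta=\theta$. They agree on basis vectors and on sums of two distinct basis vectors, so they are equal. The matrices $aa^T$ generate all symmetric matrices, and thus
\begin{equation}\label{E:quadratic}
 [A]\theta^Q = \theta^{AQA^T}
\end{equation}
whenever the sizes match. We set
\[
 I_Z(A,Q) := \lambda^{\otimes n}\big(\theta^Q \cdot [A]\Lambda^{\otimes r}\big).
\]

For a bottom tangle $T$, let $Q$ be its linking matrix, and let $A_{ik}$ be the algebraic number of passages of the $i$th arc through the $k$th handle. If $T$ presents $W$, we write $I_Z(W) = I_Z(A,Q)$. The linking matrix of the whole diagram is
\[
 L = \begin{pmatrix} Q & A \\ A^T & 0 \end{pmatrix}.
\]
It presents $H_1(\partial W)$. If $\det L \neq 0$, then $b_2(W)=n-r$, and $L$ has $r+b_-(W)$ negative eigenvalues. In all cases, $d(W) = (-1)^r\det L$.

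\begin{lemma}\label{L:etale}
 The group-like elements of $Z$ form a finite abelian group $\Gamma$, which is trivial in characteristic zero and an $\ell$-group in characteristic $\ell$. We have $Z \cong \Bbbk[\Gamma] \otimes Z^\circ$, where both $Z^\circ$ and its dual are local, and $\theta = z \otimes \theta^\circ$ for some $z \in \Gamma$ of order at most $2$.
\end{lemma}

\begin{proof}
 The commutative algebra $Z^*$ is a product of local algebras indexed by $\Gamma$, which are permuted by translations. The factor at the identity is a Hopf quotient, dual to a Hopf subalgebra $Z^\circ$. This gives the decomposition. The algebra $\Bbbk[\Gamma]$ is local, which restricts the order of $\Gamma$ as stated. Each leg of $w$ defines a Hopf algebra morphism $Z^* \to Z$. It factors through the local factor at the identity, because $Z$ is local. So $w$ lies in $Z^\circ \otimes Z^\circ$. It follows that $\theta$ is the tensor product of its two projections, and that the first is group-like. The latter is fixed by $S$.
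\end{proof}

\begin{proposition}\label{P:Gauss}
 Suppose that $\Gamma$ is trivial and $Z \not\cong \one$. Then there are $\kappa \in \Bbbk$ and an integer $m \geqslant 1$ such that
 \[
  I_Z(W) = \kappa^{b_2(W)} d(W)^m
 \]
 for all $W$, with one possible exception: in characteristic $2$, it may instead happen that this formula holds for spin $W$ and that $I_Z(W)=0$ for all other $W$. In characteristic zero, $\lambda\theta^t = \kappa t^m$ and $\lambda[t]\Lambda = t^{2m}$ for all $t \in \Z$.
\end{proposition}

\begin{proof}
 Let $\calO = \mathbb{Q}$ in characteristic zero, and $\calO=\Z_\ell$ in characteristic $\ell$. The morphism $\id-\eta\varepsilon$ is nilpotent under convolution, and $\theta$ and $w$ are unipotent. So $[A]$ and $\theta^Q$ are polynomial functions of $A$ and $Q$ in characteristic zero, and periodic functions of $\ell$-power period in characteristic $\ell$. They extend to matrices over $\calO$, together with the identities above. If $t \in \calO$ is not a unit, then a power of $[t]$ is $\eta\varepsilon$, so $[t]$ is neither injective nor surjective.

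 By (A), for a unit $t$ the automorphism $[t]$ multiplies both $\lambda$ and $\Lambda$ by $\xi(t) := \lambda[t]\Lambda$. This is a character of $\calO^\times$, and $\xi(-1)=1$ by \eqref{E:integrals}. Elementary matrices preserve $\lambda^{\otimes n}$, because $\lambda$ is an integral. Hence
 \begin{equation}\label{E:change}
  I_Z(gAg',gQg^T) = \xi(\det g \det g') \, I_Z(A,Q)
 \end{equation}
 for $g \in \GL_n(\calO)$ and $g' \in \GL_r(\calO)$. The same change multiplies $\det L$ by $(\det g \det g')^2$.

 Every non-zero ideal of a local Hopf algebra has a non-zero subobject killed by the augmentation ideal, so it contains the subobject in (A). If $A$ is not split injective over $\calO$, then $\det L$ is not a unit, and the Smith normal form shows that $[A]$ has a non-zero kernel. Thus $[A]\Lambda^{\otimes r}=0$, as required. Otherwise, by \eqref{E:change}, we may take $A$ to be the inclusion of the first $r$ coordinates. Let $Q'$ be the restriction of $Q$ to the last $k=n-r$ coordinates. It represents the intersection form over $\calO$, and
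 \[
  I_Z(A,Q) = \gamma(Q') := \lambda^{\otimes k}\theta^{Q'}, \qquad (-1)^r\det L = \det Q'.
 \]

 Suppose that $\det Q'$ is not a unit, and put $Y = Z^{\otimes k}$ and $u=\theta^{Q'}$. By \eqref{E:quadratic},
 \[
  \Delta u = (u \otimes u) \cdot (\id \otimes [Q'])\prod_i w_{i,k+i}.
 \]
 So the morphism $Y^* \to Y$ defined by $\Delta u$ takes values in $u \cdot \mathrm{im}[Q'] \neq Y$. Its kernel is therefore non-zero. This kernel is the annihilator of $u$, an ideal of the local algebra $Y^*$, so it contains $\lambda^{\otimes k}$. Hence $\gamma(Q')=0$.

 It remains to compute $\gamma$ on unimodular forms. It is multiplicative under orthogonal sums. Outside characteristic $2$ such forms are diagonalizable, so it suffices to find $\kappa$ and $m \geqslant 1$ with $\xi(t)=t^{2m}$ and $\gamma(t)=\kappa t^m$ for all units $t$.

 In characteristic zero, $\xi$ is a multiplicative even polynomial with $\xi(0)=0$, so $\xi(t)=t^{2m}$ with $m \geqslant 1$. The polynomial $\gamma(t)$ satisfies $\gamma(t^2) = t^{2m}\gamma(1)$, so $\gamma(t) = \gamma(1)t^m$.

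 In odd characteristic $\ell$, the group $\Bbbk^\times$ has no $\ell$-torsion. So $\xi$ factors through $(\Z/\ell\Z)^\times$, and $\xi(t)=t^{2m'}$ for some $m' \geqslant 1$. The function $\gamma(t)t^{-m'}$ only depends on the square class of $t$. Its square is constant, because $\diag(t,t)$ is isometric to $\diag(1,1)$. So it is a constant or a multiple of $t^{(\ell-1)/2}$, and we take $m=m'$ or $m=m'+(\ell-1)/2$.

 In characteristic $2$, the character $\xi$ is trivial, and we take $m=1$. Let $\kappa^2$ be the value of $\gamma$ on the hyperbolic plane $\mathsf{H}$. We use the classification of unimodular $2$-adic lattices \cite[Chapter~15]{CS99}. The form $Q'^{\oplus 8}$ is isometric to $\mathsf{H}^{\oplus 4k}$ if $Q'$ is even, and to $(1)^{\oplus 8k}$ if $Q'$ is odd. Eighth roots are unique in $\Bbbk$, so $\gamma(Q')$ equals $\kappa^k$ and $\gamma(1)^k$ respectively. The isometry $\mathsf{H}^{\oplus 4} \oplus (1) \cong (1)^{\oplus 9}$ gives $\gamma(1) \in \{0,\kappa\}$. Finally, $H_1(W)$ has odd order here, so $Q'$ is even exactly when $W$ is spin.
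\end{proof}

\section{Product formula in characteristic zero}

In this section, we put the two contributions together.

\begin{theorem}\label{T:zero}
 Let $\calC$ be a unimodular $G$-graded ribbon category in characteristic zero, for instance the category of modules over a unimodular ribbon Hopf $G$-coalgebra. Suppose that $\calC_0$ is not semisimple, and set $\kappa := \lambda_0(e_0\theta)$. Then there is an integer $m \geqslant 1$ such that
 \[
  J_\calC(W,\omega) = \kappa^{b_2(W)} \, d(W)^m \, J_\calD(W,\omega)
 \]
 for every $4$-dimensional $2$-handlebody $W$ and every $\omega \in H^2(W,\partial W;G)$, where $\kappa^0=1$ even if $\kappa=0$. Moreover, $4^m = \lambda_0(e_0 \cdot \mu\Delta\Lambda)$, and $\lambda_0(e_0\theta^t) = \kappa t^m$ for all $t \in \Z$.
\end{theorem}

\begin{proof}
 By Lemma~\ref{L:P}, we can apply Proposition~\ref{P:splitting}. We have $Z \not\cong \one$, because $\Lambda_Z$ is a non-zero element with counit $0$. The isomorphism $\Phi$ sends the twist to
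 \begin{equation}\label{E:mixed}
  \Phi_\alpha\theta = (\pi\theta \otimes \rho\theta) \cdot u_\alpha, \qquad u_\alpha := (\pi \otimes \rho)w_{0,\alpha}.
 \end{equation}
 By \eqref{E:copairing}, $u_\alpha$ defines an algebra morphism $Z^* \to B_\alpha$, and $Z^*$ is local by Lemma~\ref{L:etale}. The image $I$ of $(Z^*)^+$ is thus nilpotent. For a simple object $X$, the subobject $I \cdot X$ is $0$ or $X$, and nilpotency excludes the second case. Hence $I=0$ and $u_\alpha=1$.

 We claim that $\Phi$ identifies $F_T$ with $(\theta^Q \cdot [A]) \otimes F_T^B$, after the transparent copies of $Z$ are moved to the left. For the generating tangles, this follows from Proposition~\ref{P:splitting} and \eqref{E:mixed}. The claim is stable under tensor products. It is stable under composition by \eqref{E:quadratic}, since the matrices of $T' \circ T$ are $A'A$ and $Q'+A'QA'^T$. Thus $J_\calC(W,\omega) = I_Z(W)J_\calD(W,\omega)$, and Proposition~\ref{P:Gauss} concludes the proof.
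\end{proof}

\begin{corollary}
 Under the same hypotheses, $J_\calC(W,\omega)=0$ in each of the following cases:
 \begin{enumerate}
  \item $\partial W$ is not a rational homology sphere;
  \item $\kappa=0$, and $W$ is not a rational homology ball;
  \item some $2$-handle has a label $\alpha$ for which all objects of $\calC_\alpha$ have dimension $0$.
 \end{enumerate}
\end{corollary}

\section{Decomposition formula in positive characteristic}

In this section, the characteristic is $\ell>0$. For $H=\Bbbk[\Z/\ell\Z]$ with trivial R-matrix and ribbon element, $J_H(W)$ is a non-zero multiple of $\lvert H^1(W;\Z/\ell\Z) \rvert$. It does not vanish on $S^2 \times D^2$, so Theorem~\ref{T:zero} must be modified.

As in \cite[Section~8]{BD22}, we write $\delta^*$ for the coboundary of the pair $(W,\partial W)$, and $w_2(W,s)$ for the relative Stiefel--Whitney class of a spin structure $s$ on $\partial W$.

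\begin{theorem}\label{T:positive}
 Let $H$ be a unimodular ribbon Hopf $G$-coalgebra in characteristic $\ell$. There exist a finite abelian $\ell$-group $\Gamma$, an element $z \in \Gamma$ with $2z=0$, and a semisimple $(G \times \Gamma)$-graded ribbon category $\calD$, with a transparent subcategory $\calT$ and an invariant $J_\calD$ as in Proposition~\ref{P:Kirby}, such that
 \[
  J_H(W,\omega) = h(W) \sum_{\varphi \in H^1(\partial W;\Gamma)} J_\calD\big(W,(\omega,\delta^*\varphi + z\,w_2(W,s))\big)
 \]
 for all $(W,\omega)$ and all spin structures $s$ on $\partial W$. The function $h$ has one of the following forms:
 \begin{enumerate}
  \item $h(W) = \kappa^{\chi(W)-1}$, with $\kappa \in \Bbbk^\times$;
  \item $h(W) = \kappa^{b_2(W)}d(W)^m$, with $\kappa \in \Bbbk$ and $m \geqslant 1$;
  \item only if $\ell=2$: $h(W)$ is as in $(2)$ for spin $W$, and is $0$ otherwise.
 \end{enumerate}
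\end{theorem}

The proof of Lemma~\ref{L:P} breaks down when $\ell$ divides the order of the antipode. We get around this by changing the category.

\begin{lemma}\label{L:Verlinde}
 There is a unimodular ribbon Hopf $G$-coalgebra $H'$ in $\Ver_\ell$ with $J_{H'}=J_H$, such that \textup{(P)} holds for the category $\calC$ of $H'$-modules in $\Ver_\ell$ and for the adjoint modules $\calE_\alpha = H'_\alpha$.
\end{lemma}

\begin{proof}
 Write the order of $g_0$ as $N=N'\ell^a$, with $N'$ prime to $\ell$. As before, $g_\alpha^N$ is a scalar. Conjugation by $g^{N'}$ is $\sigma=S^{2N'}$. It preserves all the structure of $H$ and satisfies $\sigma^{\ell^a}=\id$, so $H$ lives in $\Rep(\Z/\ell^a\Z)$. Let $H'$ be its image under the semisimplification functor of this category, followed by a fiber functor to $\Ver_\ell$. The composite is symmetric monoidal, so $J_{H'}=J_H$. It kills $\sigma-\id$, which is a nilpotent natural endomorphism and hence negligible. So $g_\alpha^{N'}$ is central in $H'_\alpha$.

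 Let $g_\alpha=g_sg_u$ be the Jordan decomposition in the algebra $\Hom_{\Ver_\ell}(\one,H'_\alpha)$. The unipotent part $g_u$ has $\ell$-power order, so it is a power of $g_u^{N'}$. The latter is a polynomial in $g_\alpha^{N'}$, so $g_u$ is central. Given $f$ and $t$ as in (P), the morphism $t' = t(g_s^{-1}\,\cdot\,)$ is then a trace with $t'(g_sf) \neq 0$, and $g_sf$ is a linear combination of idempotents. On a module $L$, the endomorphisms $g_sf$ and $g_\alpha f$ have the same trace in $\Ver_\ell$, since their difference is nilpotent. So the proof of Lemma~\ref{L:P} applies, provided that there are scalars $r_L$ with
 \begin{equation}\label{E:ranks}
  t'(i) = \sum_L r_L \dim_{\Ver_\ell}(iL)
 \end{equation}
 for all idempotents $i \in \Hom_{\Ver_\ell}(\one,H'_\alpha)$.

 A projective module $P$ is the image of an idempotent endomorphism of some $H'_\alpha \otimes Y$, given by a morphism $p : Y \to H'_\alpha \otimes Y$. Let $\mathrm{rk}(P)$ be the trace of $(t' \otimes \id)p$. Since $t'$ is a trace, this Hattori--Stallings rank only depends on $P$. It is additive, and satisfies $\mathrm{rk}(H'_\alpha i) = t'(i)$ and $\mathrm{rk}(P \otimes Y) = \dim(Y)\,\mathrm{rk}(P)$ for $Y \in \Ver_\ell$. Through the pairing $\dim\Hom(P,L)$, it becomes an element of $\mathsf{M} := K_0(\calC_\alpha) \otimes \Bbbk$ on which $\mathsf{R} := K_0(\Ver_\ell) \otimes \Bbbk$ acts by the dimension character.

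 The $\mathsf{R}$-module $\mathsf{M}$ is projective. For $\ell=2$ we have $\mathsf{R}=\Bbbk$. For odd $\ell$, the ring $K_0(\Ver_\ell)$ is the group ring of $\Z/2\Z$ over $\Z[2\cos(2\pi/\ell)]$. After inverting $2$ it becomes a product of two Dedekind domains, over which the torsion-free module $K_0(\calC_\alpha)[1/2]$ is projective. In $\mathsf{R}$, the eigenvectors for the dimension character are the multiples of $\varrho = \sum_Y \dim(Y)[Y]$, where $Y$ runs over simple objects. By projectivity, those in $\mathsf{M}$ lie in $\mathsf{M}\varrho$. Thus $\mathrm{rk} = \sum_L r_L[L]\varrho$, and pairing with $H'_\alpha i$ gives \eqref{E:ranks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:positive}]
 Take $\calC$ and $\calE$ as in Lemma~\ref{L:Verlinde}. Now $\calE_\alpha$ need not be the end. However, collecting beads produces morphisms $F_T$ satisfying \eqref{E:F}, and they are unique because $j_X$ is injective for the regular module. This is all that was needed of the end, so Sections~\ref{S:ends}--\ref{S:Gauss} and Equation~\eqref{E:mixed} apply.

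 We first analyze $u_\alpha$. By \eqref{E:copairing}, it defines algebra morphisms $Z^* \to B_\alpha$ that are compatible with coproducts. Let $Y_\alpha \in \calT$ be their images. Apply a fiber functor. By Lemma~\ref{L:Maschke}, the local factor of the Hopf algebra $Y_0$ at the identity is $\one$. By translation, $Y_0$ becomes a product of copies of $\one$. If $Y_\alpha \neq 0$, then composing $\Delta_{\alpha,-\alpha}$ with a character of $Y_{-\alpha}$ gives an algebra morphism $Y_0 \to Y_\alpha$. It is onto, being induced by a translation of $Z^*$. So each $Y_\alpha$ becomes the algebra of functions on a subset of the group $\Gamma$ of Lemma~\ref{L:etale}.

 These finitely many algebras generate a Tannakian subcategory $\Rep(F) \subset \calT$. The group $F$ acts faithfully on them by permutations, so it is finite. Its order is prime to $\ell$, because $\calT$ is semisimple. Replace $\calD$ by its de-equivariantization \cite{B00}, the category of modules over the algebra of functions on $F$. This is a semisimple ribbon category, and it receives an exact faithful ribbon functor from the old one. The algebra of functions lies in $\calT$, so $B$ still acts naturally and faithfully, and \eqref{E:F} still holds. Define $\calT$ as before, and define $\Gamma$, $z$, and $Z^\circ$ using a fiber functor of the new $\calT$.

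 Each $Y_\alpha$ is now a product of copies of $\one$ in $\calT$ itself. Hence
 \[
  u_\alpha = \sum_{x} x \otimes 1_{\alpha,x},
 \]
 where the $x \in \Gamma$ that occur are group-like elements of $Z$, and the $1_{\alpha,x}$ are orthogonal idempotent elements of $B_\alpha$ with sum $1$. Equation~\eqref{E:copairing} gives
 \[
  \Delta 1_{\alpha+\beta,x} = \sum_{y+y'=x} 1_{\alpha,y} \otimes 1_{\beta,y'}.
 \]
 So $B$ and $\calD$ are graded by $G \times \Gamma$, and Section~\ref{S:semisimple} applies to this finer grading.

 Label the arcs of $T$ by an additional vector $x \in \Gamma^n$. The corresponding component of $F_T$ is the tensor product of $(Qx) \cdot \theta^Q \cdot [A]$ with the corresponding component of $F_T^B$, where $Qx \in \Gamma^n$ is viewed as an element of $Z^{\otimes n}$. Indeed, this holds for generators by \eqref{E:mixed}. It is stable under composition as in the proof of Theorem~\ref{T:zero}, because the handles receive the labels $A^Tx$.

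 We use the sum of all elements as the cointegral of $\Bbbk[\Gamma]$, and the coefficient of the identity as its integral. Since $e$ has degree zero, Lemma~\ref{L:etale} gives
 \[
  J_H(W,\omega) = I_{Z^\circ}(W) \sum_{(x,y)} J_\calD(W,(\omega,x)),
 \]
 where the sum runs over all $(x,y) \in \Gamma^n \times \Gamma^r$ such that
 \[
  Qx+Ay = z\,\diag(Q), \qquad A^Tx=0.
 \]
 The matrix of this system is $L$. One solution is $z$ times the characteristic sublink of $s$, whose undotted part is $w_2(W,s)$, see \cite[Section~5.7]{GS99}. The kernel of $L$ on $\Gamma^{n+r}$ is identified with $H^1(\partial W;\Gamma)$ by evaluation on meridians, and the undotted part of a class $\varphi$ is $\delta^*\varphi$. This proves the formula, with $h=I_{Z^\circ}$. If $Z^\circ \cong \one$, then $h(W)=\kappa^{n-r}$, where $\kappa$ is its integral. Otherwise $h$ is given by Proposition~\ref{P:Gauss}.
\end{proof}

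\section{Restricted quantum \texorpdfstring{$\fsl_2$}{sl(2)}}

In this section, we compute the summands in the decomposition formulas of \cite{BD22}. Let $p \geqslant 2$ be even, let $q=e^{\pi i/p}$, and let $U \subset \tilde{U}$ be the restricted quantum group and its ribbon extension, as in \cite[Section~5]{BD22}. For $0 \leqslant j \leqslant p-2$, let $V_j$ be the simple $\tilde{U}$-module of highest weight $j$. It has degree $j \bmod 2$ and quantum dimension $(-1)^j[j+1]$.

For a framed link $\mathsf{L}$ with labels $\psi$ in $\Z/2\Z$, let $\langle \mathsf{L} \rangle_\psi$ be its Reshetikhin--Turaev evaluation with colors
\begin{equation}\label{E:sl2}
 \Omega_\alpha = \sum_{j \equiv \alpha \ (\mathrm{mod}\ 2)} (-1)^j[j+1] \, V_j.
\end{equation}
Set $\epsilon=1$ if $p \equiv 0 \pmod 4$, and $\epsilon=0$ otherwise. Let $\Delta_\pm$ be the evaluation of the $\pm 1$-framed unknot with label $\epsilon$. Let $E$ be the handlebody without $1$-handles given by $\mathsf{L}$, and let $M=\partial E$. The scalar
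\[
 \Delta_+^{-b_+(E)}\Delta_-^{-b_-(E)} \langle \mathsf{L} \rangle_\psi
\]
is denoted $\mathrm{WRT}(M,s)$ when $\epsilon=1$ and $\psi=w_2(E,s)$. It is denoted $\mathrm{WRT}(M,\varphi)$ when $\epsilon=0$ and $\psi=\delta^*\varphi$. These are the refined WRT invariants of \cite{KM91,B92}, with the sign conventions of the Kauffman bracket.

\begin{corollary}\label{C:sl2}
 The invariants of \cite[Theorem~8.1]{BD22} are given by
 \begin{align*}
  J_U(M,s) &= \lvert H_1(M) \rvert \, \mathrm{WRT}(M,s) && \text{if } p \equiv 0 \pmod 4, \\
  J_U(M,\varphi) &= \lvert H_1(M) \rvert \, \mathrm{WRT}(M,\varphi) && \text{if } p \equiv 2 \pmod 4.
 \end{align*}
\end{corollary}

\begin{proof}
 We apply Theorem~\ref{T:zero} to $\tilde{U}$. Its simple modules have highest weights $j+kp$, with $0 \leqslant j \leqslant p-1$ and $k \in \Z/4\Z$. The quantum dimension is non-zero exactly when $j \leqslant p-2$. In that case, the Verma module links $j+kp$ to $(p-2-j)+(k-1)p$. So every relevant block contains some $V_j$. The $V_j$ lie in distinct blocks, because the Casimir eigenvalues $q^{j+1}+q^{-j-1}$ are distinct. In $\calD$, the object $V_j^* \otimes V_j$ is a sum of distinct modules $V_{2i}$, one of which is $V_0$ \cite{RT91}. Hence $(V_j^* \otimes V_j)^\calT = V_0$, and Proposition~\ref{P:Kirby} gives the colors \eqref{E:sl2}.

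 Let $v_\pm = \theta^{\mp 1}$. The proof of \cite[Theorem~8.1]{BD22} shows that $\lambda(v_+1_\epsilon)\lambda(v_-1_\epsilon)=1$, so $\kappa \neq 0$. The element $\theta$ is central in $U$, and the radical of the center of $U$ has square zero \cite{FGST05}. So $e_0(\theta-1)^2=0$, and $\lambda(e_0\theta^t)=\kappa t^m$ forces $m=1$. Therefore
 \[
  J_U(E,\psi) = \kappa^{b_+(E)}(-\kappa)^{b_-(E)} \lvert H_1(M) \rvert \, \langle \mathsf{L} \rangle_\psi.
 \]
 In particular, $\lambda(v_\mp 1_\epsilon) = \pm\kappa\Delta_\pm$. The invariants in the statement are defined as
 \[
  \lambda(v_+1_\epsilon)^{\sigma(E)}J_U(E,\psi) = \lambda(v_-1_\epsilon)^{-b_+(E)}\lambda(v_+1_\epsilon)^{-b_-(E)}J_U(E,\psi),
 \]
 and the claim follows.
\end{proof}

\appendix

\section{Non-negligible blocks}\label{A:blocks}

In this appendix, we prove Lemma~\ref{L:P} for an arbitrary unimodular $G$-graded ribbon category in characteristic zero. The main step computes one trace in two ways, in the spirit of the secondary traces of \cite{BN13}.

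By \cite{GKP18}, projective objects carry a modified trace $\mt$. It is cyclic and, $\calC$ being ribbon, compatible with partial traces $\ptr$ on both sides. For projective $P$ and any $X$, it pairs $\Hom(P,X)$ and $\Hom(X,P)$ non-degenerately. We write $\sum_x x \otimes \bar{x}$ for the sum over dual bases of these spaces.

For projective $P \in \calC_\alpha$, define $\zeta_P : P \otimes P^* \to \calE_\alpha$ by $j_X\zeta_P = \sum_x x \otimes \bar{x}^*$. For a form $t : \calE_\alpha \to \one$, define $z_t \in \End(P)$ by $t\zeta_P = \mathrm{ev}_P(z_t \otimes \id)$. This is natural in $P$. For $t=\tr_X$ we have $\mt_P(z_t) = \dim\Hom(P,X)$. We call $t$ \textit{null} if $\mt_P(z_t)=0$ for all projective $P$.

A natural family $f_X : U \otimes X \to V \otimes X$ on $\calC_\alpha$ comes from a unique morphism $U \to V \otimes \calE_\alpha$. Let $t[f] : U \to V$ be its composite with $\id \otimes t$. For every $\Theta : U \otimes P \to V \otimes P$, the definition of $z_t$ gives
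\begin{equation}\label{E:closing}
 t\Big[\sum_x (\id \otimes x)\Theta(\id \otimes \bar{x})\Big] = \ptr_P\big((\id \otimes z_t)\Theta\big).
\end{equation}
Forms are multiplied by $tt' = (t \otimes t')\Delta$. By \eqref{E:action}, $(tt')[f]$ is obtained from $f_{X \otimes Y}$ by applying $t'$ in the variable $Y$ and then $t$ in the variable $X$.

\begin{lemma}\label{L:null}
 If $t$ or $t'$ is null, then so is $tt'$.
\end{lemma}

\begin{proof}
 The functor $\Hom(P,X \otimes Y)$ is exact in $X$ and $Y$, so it is represented by a projective object of $\calC_\alpha \boxtimes \calC_\beta$. Thus
 \begin{equation}\label{E:biexact}
  \bigoplus_s \Hom(P_s,X) \otimes \Hom(P'_s,Y) \cong \Hom(P,X \otimes Y)
 \end{equation}
 for finitely many projectives $P_s,P'_s$. By the Yoneda lemma, this isomorphism has the form $x \otimes y \mapsto (x \otimes y)u_s$, and its inverse transpose has the form $\bar{x} \otimes \bar{y} \mapsto u'_s(\bar{x} \otimes \bar{y})$. Using the resulting dual bases in \eqref{E:closing}, we find $z_{tt'} = \sum_s u'_s(z_t \otimes z_{t'})u_s$. Hence $\mt_P(z_{tt'}) = \sum_s \mt_{P_s}(z_t)\,\mt_{P'_s}(z_{t'})$.
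\end{proof}

Let $R$ be a projective generator of $\calC_0$, and set $\Pi := R^* \otimes R$. For $t : \calE_0 \to \one$, let $m_t := (\id \otimes t)\Delta \in \End(\calE_0)$.

\begin{lemma}\label{L:torus}
 There is $\phi \in \End(\Pi)$ such that, for all $t$ and all $n \geqslant 1$, the trace of $m_t$ on $\Hom(R^{\otimes n},\calE_0)$ is $\mt_\Pi(z_t\phi^n)$.
\end{lemma}

\begin{proof}
 Let $P \in \calC_0$ be projective. Applying \eqref{E:biexact} to $\Hom(Y,P \otimes X) \cong \Hom(P^*,X \otimes Y^*)$ shows that the functor $P \otimes -$ is a summand of a functor $V \otimes \Hom(R,-)$. By the Yoneda lemma, there is $\chr_P \in \End(P \otimes R)$ such that
 \begin{equation}\label{E:chromatic}
  \sum_{x : R \to X} (\id \otimes x)\chr_P(\id \otimes \bar{x}) = \id_{P \otimes X}
 \end{equation}
 for all $X \in \calC_0$. This is a chromatic map in the sense of \cite{CGPV23}.

 Identify $\Hom(P,\calE_0)$ with the space of natural families $f_X : P \otimes X \to X$. Then $(m_tf)_X = t[Y \mapsto f_{X \otimes Y}]$. By \eqref{E:chromatic}, the map $f \mapsto f_R\chr_P$ embeds this space into $\Hom(P \otimes R,R)$, with retraction $k \mapsto \sum_x xk(\id \otimes \bar{x})$. So the trace of $m_t$ is
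 \[
  \sum_{k : P \otimes R \to R} \mt_{P \otimes R}\Big(\chr_P \, \bar{k} \; t\Big[\sum_{y : R \to R \otimes Y} yk(\id_P \otimes \bar{y})\Big]\Big).
 \]
 By adjunction, we may take $y=(\id_R \otimes x)u$ and $\bar{y}=u'(\id_R \otimes \bar{x})$, where $x$ runs over a basis of $\Hom(\Pi,Y)$, and where $\mt_R(u'(\id \otimes a)u) = \mt_\Pi(a)$ for all $a \in \End(\Pi)$. Consider the natural endomorphism
 \[
  \Psi_P(y) := \sum_k \ptr_P\big((\chr_P\bar{k} \otimes \id_Y)\,yk\big)
 \]
 of $\Hom(R,R \otimes Y) \cong \Hom(\Pi,Y)$, where the partial trace is taken on the left. It is given by some $\phi_P \in \End(\Pi)$. By \eqref{E:closing}, the trace of $m_t$ equals
 \[
  \mt_{R \otimes \Pi}\big((\id \otimes z_t)\Psi_P(u)u'\big) = \mt_\Pi(z_t\phi_P).
 \]
 For a second projective $P'$, we can choose $\chr_{P \otimes P'} = \id_P \otimes \chr_{P'}$. By \eqref{E:chromatic}, the sum over dual bases for $\Hom(P \otimes P' \otimes R,R)$ equals
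 \[
  \sum_{k,k'} k(\id_P \otimes k') \otimes (\id_P \otimes \bar{k}')\chr_P\bar{k},
 \]
 where $k'$ runs over a basis of $\Hom(P' \otimes R,R)$. Hence $\Psi_{P \otimes P'} = \Psi_{P'}\Psi_P$, and we can take $\phi=\phi_R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:P}]
 Suppose that $t : \calE_0 \to \one$ is a non-zero null idempotent. Then $m_t$ projects onto a non-zero summand $\calE'$ of $\calE_0$, and Lemma~\ref{L:torus} gives
 \[
  \dim\Hom(R^{\otimes n},\calE') = \mt_\Pi(z_t\phi^n).
 \]
 Decompose $\Pi$ into the generalized eigenobjects $\Pi_\xi$ of $\phi$, which are projective. For large $n$, the right-hand side is $\sum_{\xi \neq 0} p_\xi(n)\xi^n$, where the polynomials $p_\xi$ satisfy $p_\xi(0) = \mt_{\Pi_\xi}(z_t) = 0$. The left-hand side is $\dim\Hom(R,(R^*)^{\otimes (n-1)} \otimes \calE')$, and multiplication by $R^*$ on $K_0(\calC_0)$ has a matrix with positive entries. By the Perron--Frobenius theorem, the coefficient of the dominant exponential is a non-zero constant. In characteristic zero such expansions are unique, so this is a contradiction.

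 By Lemma~\ref{L:null}, the null forms on $\calE_0$ are an ideal. It contains no non-zero idempotent, so it is nilpotent, and it is killed by the character $t \mapsto t\eta$. If $t$ is a null form on $\calE_\alpha$, then its product with $tS$ is a null form on $\calE_0$, so $(t\eta)^2=0$. Thus all null forms vanish on $\eta$.

 Now let $f$ and $t$ be as in (P). Replace $t$ by $t(f\,\cdot\,)$, so that $t\eta \neq 0$. For simple $X \in \calC_\alpha$, let $P_X$ be its projective cover. The form $t-\sum_X \mt_{P_X}(z_t)\tr_X$ is null, so
 \[
  0 \neq t\eta = \sum_X \mt_{P_X}(z_t)\dim X.
 \]
 Choose $X$ with a non-zero term. If $f$ acted as zero on $X$, it would act as zero on $P_X$. Then $f \cdot \zeta_{P_X}=0$, and $z_t$ would vanish on $P_X$. So $f$ acts on $X$ as the identity.
\end{proof}

\end{document}
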